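\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ques}{Question}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Mod}{\mathrm{Mod}}

\title{Waves and the mapping class group of a Heegaard splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof that a Heegaard splitting of distance at least 3 has a finite mapping class group. From an element of infinite order we construct a curve that misses a disk on each side. For a pseudo-Anosov element the construction needs only disk surgery, the loop theorem and the basic properties of the invariant laminations.
\end{abstract}
\maketitle

{\bf Keywords}: Heegaard distance, mapping class group, wave, geodesic lamination.

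\section{Introduction}
Throughout, $H_1\cup_S H_2$ is a Heegaard splitting of genus at least 2 of a closed orientable 3-manifold. The mapping classes of $S$ that extend over both handlebodies form a group $\Mod(S:H_1,H_2)$. The following is part of a question of Minsky \cite{Gor}.

\begin{ques}
When is $\Mod(S:H_1,H_2)$ finite?
\end{ques}

A \emph{meridian} of a handlebody is an essential simple closed curve that bounds a disk in it. A curve is \emph{disk-busting} if it cannot be isotoped off any meridian. Hempel's distance $d(H_1,H_2)$ \cite{Hem} is the distance in the curve complex between the two sets of meridians. Thus $d(H_1,H_2)\le 2$ exactly when some essential simple closed curve is disk-busting in neither handlebody.

The group is infinite when the distance is at most 1 \cite{Nam}, and it can be infinite when the distance is 2 \cite{JR,IK,Zou}. Namazi \cite{Nam} showed that it is finite when the distance is large. Johnson \cite{Joh} reached distance 4 by combining sweep-outs with geometrization. Distance 3 is listed as open in \cite{IK}, and Zou \cite{Zou} later announced the sharp result.

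\begin{thm}\label{main}
Every Heegaard splitting with $d(H_1,H_2)\ge 3$ has finite $\Mod(S:H_1,H_2)$.
\end{thm}

Given a pseudo-Anosov element, Zou looks for two meridians, made of arcs of the invariant laminations, that meet at most twice. The count rests on \cite[Lemma 2.2]{Zou}, by which a transverse arc of small measure meets the stable lamination in at most one point. We cannot justify that step, since a transverse arc of positive measure meets the lamination in uncountably many points. We know of no other proof for distance 3.

We avoid the count by constructing the disjoint curve directly. We find a short arc $I$ that is closed up to a meridian of $H_1$ by an arc $\alpha'$ following the attracting lamination $\lambda$. One surgery argument in $H_2$ gives a second such arc $e'$, which closes up to a curve $e$ meeting a meridian of $H_2$ at most once. If $\alpha'$ and $e'$ do not cross, then $e$ also meets a meridian of $H_1$ at most once, and so it is disk-busting on neither side. This is the whole proof when the complementary regions of $\lambda$ are triangles. Lemmas \ref{reverse} and \ref{spiral} and the second half of Claim \ref{claim} deal with the diagonals of larger regions.

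The text is longer than that of \cite{Zou}, because it replaces the step above and also treats twisted interval bundles in full. It needs no sweep-outs, no geometrization, and none of the measure estimates of \cite{Ack}. For reducible elements we also quote Masur and Schleimer's description of the holes of a single handlebody \cite{MS}.

\begin{rmk}
Meridians made of a stable and an unstable arc go back to Casson--Long \cite{CL} and Ackermann \cite{Ack}, and using them in both handlebodies is Zou's idea. Nested wave surgery appears in \cite{MM2}. Lemma \ref{curve} adapts the slim triangle argument of \cite{HPW,PS} to meridians; compare \cite{Vok}. Homoclinic leaves and their relation to waves are due to Casson and Otal; see \cite{BL,KLO}.
\end{rmk}

Section \ref{sec2} contains the lemmas, each of which concerns one handlebody. Section \ref{sec3} proves the theorem.

\section{Some Lemmas}\label{sec2}
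Fix a hyperbolic metric on $S$ and a handlebody $H$ bounded by $S$. Let $\hat S$ be the boundary of the universal cover of $H$. Lifts are taken to $\hat S$ unless we mention $\mathbb H^2$. To \emph{cross} an arc is to meet its interior transversely.

\subsection{Meridians and waves}
\begin{lem}\label{once}
Let $e$ be an essential simple closed curve. Suppose that a loop $Q$ is essential in $S$, is null-homotopic in $H$, and meets $e$ transversely at most once. Then $e$ is not disk-busting in $H$.
\end{lem}
\begin{proof}
If $Q$ meets $e$, replace it by the commutator of $Q$ and $e$. This loop is null-homotopic in $H$ and can be homotoped off $e$. It is essential in $S$, since commuting elements of $\pi_1(S)$ have algebraic intersection number zero. Now apply the loop theorem to $S-e$.
\end{proof}

By a \emph{bicorn} we mean a simple closed curve $J\cup J'$ made of two geodesic arcs, such that both ends of $J'$ lie on the same side of $J$. As $S$ is orientable, this condition is symmetric in $J$ and $J'$. A loop made of two transverse geodesic arcs is always essential in $S$.

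Let $c$ be a meridian that is either a closed geodesic $J$ or a bicorn $J\cup J'$. The lifts of a disk bounded by $c$ are dual to a tree $T_c$. Let $\gamma$ be a simple geodesic that does not cross $J'$. If $\gamma$ runs along $J'$, we push $J'$ slightly off it, towards $J$. So $\gamma$ meets $c$ only where it crosses $J$.

A \emph{wave} of $\gamma$ for $c$ is an arc of $\gamma$, between consecutive crossings with $J$, whose lift has both ends on one lift of $J$. A wave and a subarc of $J$ between its ends form a new bicorn meridian. If $\gamma$ has no wave, then its lift traces a geodesic in $T_c$. In particular, $\gamma$ has a wave if it is a meridian that crosses $J$.

\subsection{Homoclinic geodesics}
Let $f\in\Mod(S)$ extend over $H$ and be pseudo-Anosov on an invariant subsurface $Y$ with geodesic boundary. We allow $Y=S$. Let $\lambda$ and $\mu$ be the attracting and repelling measured laminations in $Y$. The \emph{height} of an arc is its $\lambda$-measure, and its \emph{width} is its $\mu$-measure.

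Call $Y$ a \emph{hole} if every meridian crosses $\lambda$, or equivalently $\mu$. \emph{For the rest of this section, $Y$ is a hole.} By the loop theorem, no essential loop that misses $\lambda$ or misses $\mu$ is null-homotopic in $H$.

A \emph{diagonal} of $\lambda$ is a simple complete geodesic in $S$ that is disjoint from $\lambda$ and has each half asymptotic to a leaf of $\lambda$. Leaves and diagonals of $\lambda$ are called \emph{horizontal}, and those of $\mu$ \emph{vertical}. Two horizontal geodesics can cross only if both are diagonals, and then only finitely often. We use the following standard facts \cite{CB}.
\begin{itemize}
\item $Y$ contains finitely many diagonals. Passing to a power, we assume that $f$ fixes every cusp of $Y-\lambda$ and $Y-\mu$, and so fixes these diagonals.
\item A geodesic arc of positive height is crossed by every long enough segment of $\lambda$ or of a given diagonal. This is uniform over arcs of bounded length and height bounded below. The length and the width of such a segment tend to infinity together.
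\item For a non-peripheral curve $a\subset Y$, every Hausdorff limit of the geodesics $f^n(a)$, $n\to+\infty$, consists of horizontal geodesics in $Y$.
\item Through the circle at infinity, $f$ acts on loops with one vertical and one horizontal side in $Y$, and it takes bicorns to bicorns. It multiplies the width of the horizontal side, and divides the height of the vertical side, by a constant $\kappa>1$.
\end{itemize}
Replacing $f$ by $f^{-1}$ exchanges horizontal and vertical, here and in everything below.

Let $X$ be either $\lambda$ or one diagonal of $\lambda$. We call $X$ \emph{homoclinic} if, for some $D$, it contains arbitrarily long segments whose lifts have their ends within distance $D$ in $\hat S$.

\begin{lem}\label{homoclinic}
Let $X$ be homoclinic. Let $c$ denote a geodesic meridian $J$, or a bicorn meridian $J\cup J'$ with $J'$ horizontal.
\begin{enumerate}
\item Given $C$, some segment $\sigma\subset X$ has a wave for every such $c$ of length at most $C$ whose side $J'$, if present, is not crossed by $X$.
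\item Suppose that $X$ is a diagonal, that $J'$ lies in a diagonal, and that $\lambda$ has no wave for $c$. Fix a lift of $X$. Two of its points that are far apart along it, but within a given distance in $\hat S$, lie far out on different halves. Outside a compact segment, the two halves cross the same lifts of $J$, in the same order and direction.
\end{enumerate}
\end{lem}
\begin{proof}
(1) These curves $c$ lie in finitely many isotopy classes, so the height of $J$ is bounded below. Hence a long $\sigma$ crosses $J$ many times. If $\sigma$ has no wave, then each crossing gives a different lift of $c$ separating the ends of the lift of $\sigma$. But we can choose $\sigma$ so that these ends are joined by a path of length at most $D$. Such a path meets boundedly many lifts of $c$.

(2) The arc $J'$ is at positive distance from $\lambda$. So each half of $X$ eventually crosses the same lifts of $c$ as the leaf to which it is asymptotic. It therefore traces a geodesic ray in $T_c$, with bounded time between crossings. This gives the first assertion. Since $X$ is homoclinic, the two rays come within bounded distance of each other arbitrarily far out. Hence they eventually coincide.
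\end{proof}

The next lemma produces the curve that we are looking for.

\begin{lem}\label{curve}
Let $X$ be homoclinic, and let $I$ be a geodesic arc of positive height that misses a geodesic meridian $b$. Then $X$ contains an arc $e'$, between consecutive crossings with $I$, that closes up along $I$ to a curve $e$ which is not disk-busting.
\end{lem}
\begin{proof}
Consider $b$ itself, together with all bicorn meridians $\beta\cup\beta'$ such that $\beta\subset b$, $\beta'\subset X$, and $\beta'$ crosses $I$ at most once. Their lengths are bounded by some $C$. Take $\sigma$ from Lemma \ref{homoclinic}(1). Among $b$ and the finitely many of these bicorns with $\beta'\subset\sigma$, choose $c$ with the shortest side on $b$.

The segment $\sigma$ has a wave for $c$, and this wave gives a bicorn meridian with a shorter side on $b$. So the wave crosses $I$ at least twice. Let $e'$ be its subarc between two consecutive crossings. Pushed off $\sigma$, the meridian $c$ misses $e'$ and meets $e\cap I$ at most once. Lemma \ref{once} applies.
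\end{proof}

\begin{lem}\label{reverse}
Suppose that a diagonal $X$ is homoclinic and $\lambda$ is not. Let $B$ and $B'$ be rays in $X$, possibly equal, and let $I$ be an arc. Then arbitrarily long initial segments of $B$ and $B'$ cannot have lifts to $\mathbb H^2$ that run in opposite directions between the same two lifts of $I$.
\end{lem}
\begin{proof}
Collapse $H$ to a rose. This maps $\hat S$ equivariantly and quasi-isometrically to a locally finite tree on which $\pi_1(H)$ acts freely. Since $\lambda$ is not homoclinic, a lifted leaf can return to a point of the tree only within bounded time. The same then holds for each half of a lift of $X$. So each half tends to infinity within bounded distance of a geodesic ray. Since $X$ is homoclinic, one ray $R$ serves for both halves.

Segments as in the statement give $g\in\pi_1(H)$ that carries a long initial segment of $R$, reversed, to within bounded distance of an initial segment of $R$. Then $g$ acts as a reflection on the middle of this segment. So it is nontrivial and fixes a point, which is impossible.
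\end{proof}

\subsection{Compressible holes}
In this subsection $Y$ contains a meridian $a$.

\begin{lem}\label{bicorn}
There is a bicorn meridian $c=\alpha\cup\alpha'$ in $Y$ with $\alpha$ vertical and $\alpha'$ horizontal. If $\alpha'$ lies in a leaf, then $\lambda$ is homoclinic. If it lies in a diagonal, then that diagonal is homoclinic. The same holds for $\alpha$ and $\mu$.
\end{lem}
\begin{proof}
Let $a_n$ be the geodesic meridian isotopic to $f^n(a)$. Pass to a subsequence along which $a_n$ and $a_{-n}$ converge. There is $L$ such that, for large $n$, each segment of length $L$ in $a_n$ crosses each segment of length $L$ in $a_{-n}$.

Starting from $a_{-n}$, surger repeatedly along waves of $a_n$. Stop as soon as the side on $a_{-n}$ is shorter than $L$. The last wave does not cross the previous side, so it has length at most $L$. A subsequence of the resulting bicorn meridians converges. The angles stay away from zero and no horizontal or vertical geodesic is closed. So the limit is a bicorn $c$, isotopic to these meridians.

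Since $Y$ is a hole, $\alpha'$ has positive width. Hence the meridians $f^n(c)$ have horizontal sides of length tending to infinity and vertical sides of bounded length. This gives the assertions about $\alpha'$, and $f^{-n}(c)$ gives those about $\alpha$.
\end{proof}

Fix such a $c$, and let $h$ be the geodesic containing $\alpha'$.

\begin{lem}\label{spiral}
At least one of $\lambda$ and $\mu$ has a wave for $c$.
\end{lem}
\begin{proof}
Suppose not. By Lemma \ref{homoclinic}(1), neither lamination is homoclinic, so both sides of $c$ lie in homoclinic diagonals. In the universal cover of $Y$, the complementary regions of $\lambda$ and $\mu$ form pairs of ideal polygons with alternating vertices. (A polygon containing a boundary line has infinitely many vertices.) Choose a homoclinic diagonal $v$ in $Y$, horizontal or vertical, whose lift cuts off as few vertices of its pair as possible. By symmetry we may assume that $v$ is vertical.

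Let $\Pi$ be the $\lambda$-polygon of the pair. The lift of $v$ crosses two sides $L_1,L_2$ of $\Pi$. Let $P_i$ be the endpoint of $L_i$ on the side that is cut off. We have $P_1\ne P_2$, as $v$ is not a leaf. The geodesic $P_1P_2$ covers either a leaf of $\lambda$ or a diagonal that cuts off fewer vertices than $v$. We obtain a contradiction by showing that it is homoclinic.

By the vertical form of Lemma \ref{homoclinic}(2), a long arc $\alpha_1\subset v$, containing $v\cap\Pi$ in its interior, ends twice on the same lift of $\alpha'$ in $\hat S$, from the same side. Let $\alpha_1'\subset h$ join these ends. The loop $\alpha_1\cup\alpha_1'$ is null-homotopic in $H$, so $\alpha_1'$ has positive width. Also, $\alpha_1'$ leaves $\alpha_1$ on the same side at both ends.

Let $h_1,h_2\subset\mathbb H^2$ be the lifts of $h$ through the ends of $\alpha_1$, with $h_i$ beyond $L_i$. Lift $f$ so that it fixes the vertices of $\Pi$. Then $f^n(h_i)\to L_i$. The arc $f^n(\alpha_1)$ has bounded length, while $f^n(\alpha_1')$ becomes long. So the ends of $f^n(\alpha_1')$ lie far out on different halves of one lift of $h$ in $\hat S$. Follow $h$ from these ends, to the side of $v$ containing $P_1$ and $P_2$. The two paths go both outwards or both inwards along $h$. By Lemma \ref{homoclinic}(2), they cross common lifts of $\alpha$ for a time that tends to infinity with $n$. In the limit, $L_1$ and $L_2$ cross infinitely many common lifts of $\alpha$ in $\hat S$ on their way to $P_1$ and $P_2$. Hence $P_1P_2$ is homoclinic.
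\end{proof}

\begin{lem}\label{short}
After replacing $f$ by $f^{-1}$ if necessary, there are bicorn meridians $I_n\cup\alpha_n'$ with $\alpha_n'\subset f^n(h)$, such that the length of $I_n$ tends to zero and that of $\alpha_n'$ tends to infinity.
\end{lem}
\begin{proof}
By Lemma \ref{spiral} we may assume that $\mu$ has a wave for $c$. The nearby parallel arcs of $\mu$ are also waves, and they form a family of positive $\mu$-measure. They all join the same two lifts $h_1,h_2$ of $h$ in $\mathbb H^2$. Applying $f^n$ multiplies the measure of the family by $\kappa^n$ and keeps its arcs of bounded length. So $f^n(h_1)$ and $f^n(h_2)$ stay within bounded distance along a stretch whose length tends to infinity. Their distance in the middle of this stretch therefore tends to zero. Take $I_n$ to be an arc of the family there.
\end{proof}

\subsection{Incompressible holes}
This subsection is needed only for reducible elements.

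\begin{thm}[{Masur--Schleimer \cite[Theorems 10.1 and 12.1]{MS}}]\label{holes}
Let $Z\subset S$ be an essential subsurface such that no meridian can be isotoped off $Z$. Suppose that the subsurface projections of the meridians to $Z$ have infinite diameter. Then $Z$ is not an annulus. If $Z$ contains no meridian, then there is an interval bundle $E\subset H$ with horizontal boundary in $S$, such that $Z$ is isotopic to a component of the horizontal boundary and some vertical boundary annulus of $E$ is parallel into $S$.
\end{thm}

Below, curves in $Y$ are simple, essential and non-peripheral.

\begin{lem}\label{bundle}
Suppose that $Y$ contains no meridian. Then either no curve in $Y$ is disk-busting, or $Y$ has a free involution $\tau$, commuting with $f$ up to isotopy, such that:
\begin{enumerate}
\item no curve in $Y$ that is equal to or disjoint from its $\tau$-image is disk-busting;
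\item each of $\lambda$ and $\mu$ has a homoclinic diagonal.
\end{enumerate}
\end{lem}
\begin{proof}
The orbits of $f$ in the curve complex of $Y$ are unbounded \cite[Proposition 4.6]{MM1}. So Theorem \ref{holes} gives a bundle $E\to N$, and we may isotope one vertical annulus $A$ into $S$. Over each essential arc of $N$ with both ends on the image of $A$ lies a disk bounded by a meridian. Every essential non-peripheral simple closed curve in $N$ misses such an arc. If $E$ is a product, this gives the first alternative. Otherwise $Y$ is the whole horizontal boundary. Let $\tau$ exchange the ends of the fibers; then (1) follows in the same way.

The vertical annuli split $\pi_1(H)$ over cyclic groups. In the associated tree, the non-cyclic group $\pi_1(Y)$ fixes only the vertex with stabilizer $\pi_1(E)$. So $\pi_1(E)$ is the normalizer of $\pi_1(Y)$, and $f$ preserves it. Since $\tau$ acts on $\pi_1(Y)$ as conjugation by an element of $\pi_1(E)-\pi_1(Y)$, it commutes with $f$ up to isotopy. In particular it preserves $\lambda$ and $\mu$.

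Take a ray $\rho\subset Y-\lambda$ that starts on $\partial A$ and goes out a cusp. Join it to $\tau(\rho)$ by a fiber of $A$, and straighten the resulting line to a diagonal. The segment of the line from $\rho(t)$ to $\tau\rho(t)$ is homotopic in $H$ to a fiber, so this diagonal is homoclinic. The same works for $\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}
Since $\Mod(S)$ has a torsion-free subgroup of finite index \cite{FM}, an infinite subgroup contains an element $f$ of infinite order. We show that such an $f\in\Mod(S:H_1,H_2)$ forces $d(H_1,H_2)\le2$. By the Nielsen--Thurston classification, after passing to a power, $f$ is either pseudo-Anosov on an invariant subsurface $Y$ or a product of powers of Dehn twists about disjoint curves.

\subsection{Pseudo-Anosov elements}
If $Y=S$, then the hypotheses of the following claim hold by Lemma \ref{bicorn}. We state it for general $Y$ in order to use it again.

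\begin{clm}\label{claim}
Let $Y$ be a hole for both handlebodies and contain a meridian of $H_1$. Suppose that, for each of $\lambda$ and $\mu$, the lamination or one of its diagonals is homoclinic in $H_2$. Then $d(H_1,H_2)\le2$.
\end{clm}
\begin{proof}
Take $h$ and $I_n\cup\alpha_n'$ from Lemma \ref{short}, applied to $H_1$. Fix a geodesic meridian $b$ of $H_2$. For large $n$, the arc $I_n$ spans a very thin strip between two horizontal strands, so we can slide it along the strip until it misses $b$. This gives a bicorn meridian $c=I\cup\alpha'$ of $H_1$ with $\alpha'$ horizontal and $I\cap b=\emptyset$. The arc $I$ has positive height because $Y$ is a hole.

Let $X=\lambda$ if $\lambda$ is homoclinic in $H_2$. Otherwise let $X$ be a diagonal of $\lambda$ that is homoclinic in $H_2$. Lemma \ref{curve} gives an arc $e'\subset X$ and a curve $e\subset e'\cup I$ that is not disk-busting in $H_2$. Suppose, for a contradiction, that $e$ is disk-busting in $H_1$.

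Two arcs that end on $I$, and cross neither $I$ nor each other, close up along $I$ to curves that can be made to meet at most once. By Lemma \ref{once}, it follows that $\lambda$ has no wave for $c$ and that $\alpha'$ crosses $e'$. Hence $h$ and $X$ are both diagonals. So $f(h)=h$, the diagonal $h$ is homoclinic in $H_1$, and $\lambda$ is not homoclinic in $H_2$.

By Lemma \ref{homoclinic}(2) for $H_1$, the two halves of $h$ eventually cross $I$ at successive points $x_0,x_1,\dots$ and $y_0,y_1,\dots$, where $x_k$ and $y_k$ lift to the same lift of $I$ and are crossed in the same direction. Start so far out that these parts of $h$ neither cross $X$ nor meet $e'$. Let $J_k\subset I$ join $x_k$ to $y_k$. Call the side of $J_k$ into which the halves head its \emph{front}, and the other side its \emph{back}.

Let $Q_k$ be the loop formed by $J_k$, $J_{k+1}$ and the two arcs of $h$ between them. It is null-homotopic in $H_1$. Near $I$ it consists of two U-turns, one in front of $J_k$ and one at the back of $J_{k+1}$, and it meets $e$ nowhere else. Each U-turn can be made to meet $e$ at most once. It misses $e$ unless $e'$ ends on the corresponding arc from the corresponding side. So Lemma \ref{once} gives:
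\begin{itemize}
\item[$(*)$] If $Q_k$ is essential in $S$, then $e'$ ends on $J_k$ from the front and on $J_{k+1}$ from the back.
\end{itemize}

Now let $n\to\infty$, and let $h_1,h_2\subset\mathbb H^2$ be the lifts of $h$ through the ends of a lift of $I_n$. These ends lie far out on different halves of $h$, by Lemma \ref{homoclinic}(2). Along a long stretch, $h_1$ and $h_2$ are very close to each other and to $\lambda$, while the ends of $I$ lie off $\lambda$. So they cross the same lifts of $I$ in $\mathbb H^2$, at the pairs $x_k,y_k$, for a long interval of indices $k$. Extend it to a maximal such interval $[k_1,k_2]$.

For $k$ in this interval, $J_k$ has the same height as $I_n$, which is positive and tends to zero. Positivity shows that $h_1$ and $h_2$ are not asymptotic, so $k_2<\infty$. For large $n$ this height differs from that of $J_0$, so $k_1>0$. By maximality, $Q_{k_1-1}$ and $Q_{k_2}$ are essential in $S$.

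By $(*)$, the arc $e'$ ends on $J_{k_1}$ from the back and on $J_{k_2}$ from the front. Continue $X$ beyond these ends, to get rays $B$ and $B'$. Their lifts are trapped between $h_1$ and $h_2$. So $B$ runs from $J_{k_1}$ to $J_{k_2}$, and $B'$ runs from $J_{k_2}$ to $J_{k_1}$. Each of $B$ and $B'$ is one of the two rays of $X-e'$, and $k_2-k_1\to\infty$. This contradicts Lemma \ref{reverse} for $H_2$.
\end{proof}

\subsection{Reducible elements}
Suppose first that $f$ is a product of powers of Dehn twists, and let $e$ be a twisting curve. If $e$ were disk-busting in $H_i$, the images of a meridian under the powers of $f$ would have unbounded projections to the annulus around $e$. This contradicts Theorem \ref{holes}. So $e$ is disk-busting on neither side.

Now suppose that $f$ is pseudo-Anosov on $Y\ne S$. If $Y$ is not a hole for $H_i$, then some meridian misses every curve in $Y$. Together with Lemma \ref{bundle}, this shows that each $H_i$ is of one of three types:
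\begin{itemize}
\item[(a)] no curve in $Y$ is disk-busting;
\item[(b)] $Y$ is a hole and contains a meridian;
\item[(c)] $Y$ is a hole and has an involution $\tau_i$ as in Lemma \ref{bundle}.
\end{itemize}
In every type, some curve in $Y$ is not disk-busting in $H_i$.

\smallskip
Case 1. One handlebody is of type (a). Any curve in $Y$ that is not disk-busting in the other handlebody shows that $d(H_1,H_2)\le2$.

\smallskip
Case 2. One handlebody, say $H_1$, is of type (b), and the other is of type (b) or (c). Then Claim \ref{claim} applies, by Lemma \ref{bicorn} or Lemma \ref{bundle}(2).

\smallskip
Case 3. Both are of type (c). The involutions $\tau_1,\tau_2$ commute with $f$, so they preserve $\lambda$ and $\mu$ together with their measures. They are therefore isotopic to isometries of the singular flat metric of $f$ on $Y$, and these generate a finite group $\Gamma$. The pseudo-Anosov map descends to the orbifold $Y/\Gamma$. So this orbifold is not rigid, and it contains an essential closed one-dimensional suborbifold. The preimage of the latter is a $\Gamma$-invariant system of disjoint curves in $Y$. By Lemma \ref{bundle}(1), each of these curves is disk-busting on neither side.

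\smallskip
In all cases $d(H_1,H_2)\le2$, and Theorem \ref{main} follows. \qed

\end{document}
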